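\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\GC{G_{\mathbb{C}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Orbit recovery with multiplicity one]{Orbit recovery for band-limited representations of multiplicity one}
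\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Edidin and Satriano proved that the third moment determines the orbit of a generic band-limited function on $\SU(n)$, and of a generic real one on $\SO(2n+1)$. In these spaces each irreducible representation occurs as often as its dimension. We prove that one copy of each irreducible is enough, for every compact connected Lie group, once the band limit exceeds a constant depending on the group. For $\SO(3)$ we show that a generic real function on a single sphere, with band limit $L\ge 11$, is determined up to rotation by its third moment. This is false for $2\le L\le 9$. For $n\geq 4$ we show that the number of spherical shells needed in $\R^n$ has order $L^{(n-4)/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected Lie group. Our aim is to find out how small a band-limited representation of $G$ can be if the third moment is to determine its generic orbits.

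The question comes from multi-reference alignment, where a signal $f$ must be estimated from noisy copies of random translates $g\cdot f$. At high noise the number of samples needed is governed by the first moment that determines the orbit of $f$ \cite{BBK}. The case $G=\SO(3)$ is a model for cryo-EM without the tomographic projection. There the multiplicity of an irreducible representation is the number of spherical shells on which $f$ is sampled.

A function on $G$ whose Fourier coefficients are all invertible is determined up to translation by its third moment \cite{Kak,Smach}. Edidin and Satriano \cite[Theorems 1.1 and 4.1]{ES} found a finite-dimensional version. For the classical groups they recover a generic band-limited function up to one unitary matrix. They recover its orbit when $G=\SU(n)$, and when $G=\SO(2n+1)$ and the function is real. They need multiplicities that grow with the band limit, and they ask whether a constant multiplicity would do \cite[Section 5.4]{ES}.

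Bendory, Edidin, Katz and Kreymer \cite{BEKK} showed that three shells suffice for $\SO(3)$. For a single shell, Fan, Lederman, Sun, Wang and Xu \cite{Fan} proved a conjecture of \cite{BBK}: if the band limit $L$ is at least $10$, the third moment determines a generic orbit up to a finite list. Whether the list has size one for large $L$ is raised in \cite{BEKK}. For $\SO(n)$, the same paper recovers the $\Or(n)$-orbit from $O(L^{n-3})$ shells and asks whether a constant number is enough when $n>3$. We answer these questions.

\begin{theorem}[Informal]\label{thm.intro}
(i) Let $G$ be any compact connected Lie group and let $b$ be large enough. In a real or complex $b$-band-limited representation containing each irreducible of band at most $b$ at least once, the third moment determines the generic orbit.

(ii) For $\SU(n)$, $\Sp(n)$ and $\SO(n)$, and every $b\ge1$, the third moment determines the orbit of a generic complex-valued $b$-band-limited function on the group.

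(iii) For real representations of $\SO(3)$, statement (i) holds for every band limit $L\geq 11$. In particular one shell suffices.

(iv) For $n\ge4$, the number of shells needed to recover the $\Or(n)$-orbit of a generic $L$-band-limited function has order $L^{(n-4)/2}$. A constant number suffices if and only if $n=4$.
\end{theorem}

\begin{remark}
Throughout, a property holds for \emph{generic} $f$ if it holds outside a proper algebraic subset. The third moment \emph{determines the orbit} of $f$ if every $f'$ with the same third moment, generic or not, lies in $G\cdot f$. The precise statements are Theorems \ref{thm.main}, \ref{thm.classical}, \ref{thm.so3} and \ref{thm.son}.

The multiplicity in (i) is the least possible. Some lower bound on $b$ is needed, since one shell does not suffice for $\SO(3)$ when $2\le L\le 9$. Two things are left open: our threshold in (i) is not explicit, and (iii) does not decide the case $L=10$.
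\end{remark}

The proofs in \cite{ES,BEKK} use frequency marching: one recovers band one from the second moment and then solves linear equations for the higher bands. With multiplicity one the march cannot begin, because the low bands have too few invariants. Liu and Moitra \cite{LM} showed for $S^2$ that it can be continued if the low bands are given. We prove the analogous statement for every $G$ in Section \ref{sec.march}. In Section \ref{sec.main} we remove the need for a starting point. By a Noetherian argument, the higher bands eventually impose no new conditions on the low ones. This forces two signals with the same moment to differ by fixed linear maps in the high bands, and these maps must come from $G$.

The last step is a variant of the Tannaka--Krein argument of \cite{Kak,Smach}. The principle that one more generic vector can turn finiteness into uniqueness is familiar for secant varieties \cite{CM} and in rigidity theory \cite{CMNT}. Section \ref{sec.app} treats functions on spherical shells.

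\section{Moments and generic points}
\subsection{The third moment}
Let $V$ be an orthogonal or unitary representation of $G$. The third moment of $f\in V$ is
\[ m_3(f)=\int_G gf\otimes gf\otimes\overline{gf}\;dg .\]
Knowing $m_3(f)$ is the same as knowing $t(f,f,\bar f)$ for all invariant trilinear forms $t$. Suppose that the projection $f^G$ of $f$ to $V^G$ is non-zero. Then $m_3(f)$ determines $f^G\otimes f^G\otimes \overline{f^G}$, hence $f^G$, and hence the second moment $\int_G gf\otimes \overline{gf}\,dg$; see \cite[Proposition 2.2]{ES}.

\subsection{Generic points}
Let $k=\overline{\mathbb Q}$. The complexification $\GC$, its representations and the spaces of maps between them are defined over $k$. A finite or countable family of vectors is \emph{$K$-generic}, for a field $k\subset K\subset \C$, if its coordinates are algebraically independent over $K$.

\begin{lemma}\label{lem.generic}
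Let $U$ be a real representation of $G$, let $W=U\otimes_\R\C$, and let $\Phi\colon W\to\C^m$ be an invariant polynomial map defined over $k$. Suppose that any two $k$-generic points with the same image under $\Phi$ lie in one $\GC$-orbit. Then for generic $f\in U$, every $f'\in U$ with $\Phi(f')=\Phi(f)$ lies in $G\cdot f$.
\end{lemma}
\begin{proof}
Let $w\in W$ be $k$-generic and put $K=k(\Phi(w))$. Every component of the fiber through $w$ has dimension $\dim W-\trdeg(K/k)$. A point which is generic in such a component over $\overline K$ is therefore $k$-generic in $W$. So $k$-generic points are dense in the fiber, and all invariant polynomials are constant on it. The set of $w\in W$ for which this last property fails is constructible and defined over $k$, so it lies in a proper subvariety. Finally, $U$ is Zariski dense in $W$, and invariant polynomials separate the $G$-orbits in $U$.
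\end{proof}

\section{Frequency marching with multiplicity one}\label{sec.march}
\subsection{Banding}
Assume that $G$ is non-trivial. Let $\Lambda$ be the character lattice of a maximal torus, $\Lambda^+$ the set of dominant weights, and $V_\lambda$ the complex irreducible representation of highest weight $\lambda$. Write $\lambda^*=-w_0\lambda$, so that $V_\lambda^*\simeq V_{\lambda^*}$, and write $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ for the simple roots $\alpha_i$. Let $v_\lambda^+$ and $v_\lambda^-$ be highest and lowest weight vectors. Their weights are $\lambda$ and $-\lambda^*$.

Fix any norm on $\Lambda\otimes\R$ with $\|\lambda^*\|=\|\lambda\|$, and call $\|\lambda\|$ the \emph{band} of $V_\lambda$. The bands defined in \cite{ES} are of this kind. In standard coordinates $(a_1,\dots,a_n)$ they are $\max a_i-\min a_i$ for $\SU(n)$, and $\max|a_i|$ for the orthogonal and symplectic groups.

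\begin{defn}
A complex representation has \emph{full band $b$} if its irreducible constituents are exactly the $V_\lambda$ with $\|\lambda\|\le b$. The multiplicities are arbitrary positive integers. A real representation has full band $b$ if its complexification does.
\end{defn}

\subsection{Two lemmas}
The first lemma is due to Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}. Let $F_i$ be a root vector for $-\alpha_i$.

\begin{lemma}\label{lem.prv}
Let $\lambda,\mu,\nu\in\Lambda^+$. If $v\in V_\lambda$ has weight $\mu-\nu^*$ and $F_i^{\mu_i+1}v=0$ for all $i$, then $v=\varphi(v_\mu^+\otimes v_\nu^-)$ for some $\varphi\in\Hom_G(V_\mu\otimes V_\nu,V_\lambda)$.
\end{lemma}
\begin{proof}
As an $\mathfrak n^-$-module, $V_\mu$ is generated by $v_\mu^+$ with defining relations $F_i^{\mu_i+1}v_\mu^+=0$. So there is an $\mathfrak n^-$-linear map $V_\mu\to V_\lambda$ sending $v_\mu^+$ to $v$. It is a lowest weight vector of weight $-\nu^*$ in $\Hom(V_\mu,V_\lambda)$. Hence it is the image of $v_\nu^-$ under a $G$-map $V_\nu\to\Hom(V_\mu,V_\lambda)$.
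\end{proof}

\begin{lemma}\label{lem.translates}
Let $E\subset V_\lambda$ be a subspace with $\dim E\ge\delta\dim V_\lambda$, where $\delta>0$. If $m>\delta^{-1}\log\dim V_\lambda$, then $g_1E+\dots+g_mE=V_\lambda$ for some $g_1,\dots,g_m\in G$.
\end{lemma}
\begin{proof}
Let $P_N$ denote the orthogonal projection onto a subspace $N$. By Schur's lemma,
\[\int_G\Tr(P_NP_{gE})\,dg=\frac{\dim N\dim E}{\dim V_\lambda}\ge\delta\dim N.\]
An operator of norm at most one has rank at least the modulus of its trace. So $P_NP_{gE}$ has rank at least $\delta\dim N$ for some $g$. Taking $N=(g_1E+\dots+g_iE)^\perp$, we see that each new translate can be chosen to multiply the codimension by at most $1-\delta$. After $m$ steps the codimension is at most $e^{-\delta m}\dim V_\lambda<1$.
\end{proof}

\subsection{Reduction to representations of bounded band}
We say that a finite set $A\subset\Lambda^+$ \emph{spans} $\lambda$ if there are vectors $x_\mu\in V_\mu$, one for each $\mu\in A$, such that $V_\lambda$ is spanned by
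\[\varphi(x_\mu\otimes x_\nu),\qquad \mu,\nu\in A,\quad \varphi\in\Hom_G(V_\mu\otimes V_\nu,V_\lambda).\]
This is an open condition on $(x_\mu)$, defined over $k$, so it then holds for every $k$-generic family.

\begin{proposition}\label{prop.march}
There is a constant $b_1\geq 0$ such that every $\lambda\in\Lambda^+$ with $\|\lambda\|>b_1$ is spanned by each of two disjoint sets of weights of band less than $\|\lambda\|$.
\end{proposition}
\begin{proof}
Choose a finite cover $\tilde G$ of $G$ which is the product of a simply connected group and a torus. Its lattice $\tilde\Lambda$ contains the fundamental weights $\omega_i$, and contains $\Lambda$ with finite index. Put $\rho=\sum\omega_i$. Under the Cartan product, $\bigoplus_{\lambda\in\tilde\Lambda^+}V_\lambda$ is an integral domain on which the Lie algebra acts by derivations. (It is the ring of functions on $\tilde G_\C$ invariant under a maximal unipotent subgroup.) Put $t=\|\lambda\|$, and let $q$ be a large integer to be fixed below. Implied constants depend only on $G$ and the norm, unless we say otherwise.

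\emph{A large subspace.} Let $\gamma=\sum\lfloor\lambda_i/q\rfloor\omega_i$. Write $\lambda=\gamma+\xi+\eta$, with $\xi,\eta\in\tilde\Lambda$ dominant and $\xi=(\lambda-\gamma)/3+O(1)$. Define
\[E=v_\xi^+\cdot v_\eta^-\cdot V_\gamma\subset V_\lambda .\]
Then $\dim E=\dim V_\gamma$. Since $\gamma_i+1\ge(\lambda_i+1)/q$, Weyl's dimension formula gives $\dim E\ge\delta\dim V_\lambda$. Here $\delta=q^{-N}$ and $N$ is the number of positive roots. Put
\[ m=2\big(\lfloor\delta^{-1}\log\dim V_\lambda\rfloor+1\big).\]
For fixed $q$ we have $m=O(\log t)$, with a constant depending on $q$.

\emph{Writing its weight vectors as products.} Let $n$ be the maximum of the numbers $|\beta'_i|$ over the weights $\beta'$ of $V_\gamma$, with $n=0$ if $G$ is a torus. Then $n=O(t/q)$ and $F_i^{n+1}V_\gamma=0$. The space $E$ is spanned by vectors $v=v_\xi^+v_\eta^-v'$, where $v'\in V_\gamma$ has some weight $\beta'$. Such a $v$ has weight $\beta=\xi-\eta^*+\beta'\in\Lambda$. We have $F_i^{\xi_i+1}v_\xi^+=0$ and $F_iv_\eta^-=0$, so the Leibniz rule gives $F_i^{\xi_i+n+1}v=0$.

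Choose a dominant $\kappa=O(1)$ such that $\mu^0=\xi+n\rho+\kappa$ lies in $\Lambda$. Fix a primitive dominant $e\in\Lambda$ and a homomorphism $p\colon\Lambda\to\Z$ with $p(e)=1$. For $0\le j<m^2$, define $\mu,\nu\in\Lambda$ by
\[\mu=\mu^0+je,\qquad \nu^*=\mu-\beta=\eta^*+(n\rho-\beta')+\kappa+je .\]
Both are dominant, and $\mu_i\ge\xi_i+n$. By Lemma \ref{lem.prv}, $v=\varphi(v_\mu^+\otimes v_\nu^-)$ for some $G$-map $\varphi$. Moreover
\[\|\mu\|=t/3+O(t/q+m^2),\qquad \|\nu\|=2t/3+O(t/q+m^2).\]
We now fix $q$, and then $b_1$, so large that $\|\mu\|<t/2<\|\nu\|<t$ whenever $t>b_1$.

\emph{Coloring the weights.} Give a dominant weight $\mu$ with $\|\mu\|<t/2$ the color $p(\mu)$ modulo $m$. Give a dominant weight $\nu$ with $t/2<\|\nu\|<t$ the color $\lfloor p(\nu^*)/m\rfloor$ modulo $m$. For each $v$ as above and each color $i$, we can choose $j=j_0+mj_1$, with $0\le j_0,j_1<m$, so that $\mu$ and $\nu$ both have color $i$. Indeed $j_0$ controls the color of $\mu$, and then $j_1$ controls the color of $\nu$.

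Given $g_i\in G$, set $x_\mu=g_iv_\mu^+$ and $x_\nu=g_iv_\nu^-$ for the weights of color $i$ of the first and second kinds, respectively. The products of these vectors span a space containing $g_iE$. By Lemma \ref{lem.translates}, the weights in any $m/2$ colors span $\lambda$. Dividing the colors into two halves gives the two sets.
\end{proof}

\section{Sharp results for compact connected Lie groups}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $G$ be a compact connected Lie group. There is a constant $b_0$, depending only on $G$ and the norm, with the following property. If $b\ge b_0$ and $V$ is a real or complex representation of full band $b$, then the third moment determines the orbit of a generic $f\in V$.
\end{theorem}

\subsection{The smallest representations}
Let $U_b$ be the sum of the irreducible representations of band at most $b$, each taken once. We use real irreducibles in the real case and complex ones in the complex case. Every representation of full band $b$ contains $U_b$.

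Put $W_b=U_b\otimes_\R\C$. In the complex case a point of $W_b$ is a family of vectors $f_\lambda\in V_\lambda$ and $h_\lambda\in V_\lambda^*$, and $U_b$ is the locus $h_\lambda=\overline{f_\lambda}$. In the real case we use the same notation, but impose $h_\lambda=f_{\lambda^*}$ whenever $V_\lambda$ is not quaternionic. This identification uses fixed invariant pairings $V_\lambda\times V_{\lambda^*}\to\C$ that are symmetric in the two factors.

We call the resulting independent vector variables \emph{blocks}. In both cases the $f_\lambda$ are distinct blocks, the $h_\lambda$ are distinct blocks, and $f_\mu$ can coincide with $h_\lambda$ only if $\mu=\lambda^*$. Let $W$ be the product of the spaces of the blocks of all bands.

Let $\Phi_b$ be the list of the invariants
\begin{gather}
\langle h_\lambda,f_\lambda\rangle,\label{eq.a}\\
\langle h_\lambda,\varphi(f_\mu\otimes f_\nu)\rangle,\qquad\varphi\in\Hom_G(V_\mu\otimes V_\nu,V_\lambda),\label{eq.b}\\
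\langle \psi(h_\mu\otimes h_\nu),f_\lambda\rangle,\qquad\psi\in\Hom_G(V_\mu^*\otimes V_\nu^*,V_\lambda^*).\label{eq.c}
\end{gather}
Here the weights have band at most $b$, and $\varphi,\psi$ run through bases defined over $k$. At points of $U_b$ with $f_0\ne0$, the third moment determines $\Phi_b$.

Let $\|\lambda\|>b_1$. Proposition \ref{prop.march}, applied to $\lambda^*$, gives two disjoint sets $A_1,A_2$ of weights of lower band with the following property. For $A=A_1$ or $A_2$, the invariants \eqref{eq.c} with $\mu,\nu\in A$ form a vector
\begin{equation}\label{eq.system}
M_A(h)\,f_\lambda ,
\end{equation}
where the matrix $M_A(h)$ depends only on $(h_\mu)_{\mu\in A}$ and is injective at $k$-generic points. The same holds with $f$ and $h$ exchanged, using \eqref{eq.b}. We can also march downwards.

\begin{lemma}\label{lem.down}
Let $\lambda,\sigma\in\Lambda^+$ with $\sigma\ne0$, let $n_0\geq 1$, and let $\pi$ denote the Cartan product. At a $k$-generic point of $W$, the linear forms
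\[v\mapsto\langle h_{\lambda+n\sigma},\pi(v\otimes f_{n\sigma})\rangle,\qquad n\ge n_0,\]
span $V_\lambda^*$. The same holds with $f$ and $h$ exchanged.
\end{lemma}
\begin{proof}
If $\lambda=0$, we only need that $\langle h_{n\sigma},f_{n\sigma}\rangle\neq0$. If $\lambda\ne0$, then $(\lambda+n\sigma)^*=n\sigma$ for at most one $n$. So we can choose $\dim V_\lambda$ values of $n$ for which all the blocks $h_{\lambda+n\sigma}$, $f_{n\sigma}$ are distinct. For each $n$, as the two blocks vary, the linear forms span a non-zero invariant subspace of $V_\lambda^*$, which must be all of it. Hence some values of the blocks give a basis, and so do $k$-generic values.
\end{proof}

\subsection{Reduction to a fixed band}
\begin{lemma}\label{lem.stable}
There is $c\ge b_1$ with the following property. Let $x,x'\in W_c$ be $k$-generic with $\Phi_c(x)=\Phi_c(x')$. Let $y$ be a $k(x,x')$-generic family of values for the blocks of band greater than $c$. Then there is $y'$ such that $(x',y')\in W$ is $k$-generic and $\Phi_b(x',y')=\Phi_b(x,y)$ for all $b$.
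\end{lemma}
\begin{proof}
Take a $k$-generic point $w\in W$, and let $x_0$ be its part in $W_{b_1}$. Let $L_b$ be the field generated over $k$ by the blocks of $w$ of band at most $b$. Put $K_b=k(\Phi_b(w))$ and $K=\bigcup K_b$. Solving the systems \eqref{eq.system} in order of increasing band shows that
\[L_b=K_b(x_0)\qquad\text{for } b\geq b_1.\]
Let $I\subset K[X]$ be the prime ideal of polynomial relations satisfied by $x_0$. It is finitely generated, so it is generated by its intersection $I_c$ with $K_c[X]$ for some $c\ge b_1$. The number $c$ can be chosen independently of $w$, because all $k$-generic points are conjugate over $k$. For $b\ge c$, the ideal of $x_0$ over $K_b$ is $I_cK_b[X]$. Thus $d=\trdeg(L_b/K_b)$ is the same for all $b\ge c$.

Now take $w=(x,y)$, and let $x_0'$ be the part of $x'$ in $W_{b_1}$. The isomorphism $k(x)\to k(x')$ sending $x$ to $x'$ fixes $K_c$. So $x_0'$ is a zero of $I$, and $\trdeg(K_c(x_0')/K_c)=d$.

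Let $b\geq c$, and let $N$ be the number of coordinates of $y$ of band at most $b$. Then
\[\trdeg(K_b/K_c)=\trdeg(L_b/K_c)-d=N.\]
The field $K_b(x,x')=L_b(x')$ also has transcendence degree $N$ over $k(x,x')$, by the choice of $y$. Therefore $K_b$ and $k(x,x')$ are algebraically disjoint over $K_c$, and $\trdeg(K_b(x_0')/K_b)=d$. The ideal of $x_0'$ over $K_b$ contains the prime ideal $I_cK_b[X]$ and has the same dimension, so the two are equal.

Since this holds for all $b\geq c$, there is a $K$-isomorphism $K(x_0)\to K(x_0')$ sending $x_0$ to $x_0'$. It sends $x$ to $x'$, because $x$ is a rational function of $x_0$ over $K_c$. Let $y'$ be the image of $y$.
\end{proof}

\subsection{Reduction to linear maps}
Fix $x,x',y,y'$ as in Lemma \ref{lem.stable}, and put $k'=k(x,x')$. Denote the blocks of $(x,y)$ by $f_\lambda,h_\lambda$ and those of $(x',y')$ by $f'_\lambda,h'_\lambda$.

\begin{lemma}\label{lem.linear}
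For $\|\lambda\|>c$ there is $u_\lambda\in\GL(V_\lambda)$ with $f'_\lambda=u_\lambda f_\lambda$ and $h'_\lambda=(u_\lambda^{T})^{-1}h_\lambda$, such that the following holds. If $\lambda,\mu,\nu$ have band greater than $c$, $\mu\ne\nu$ and $\lambda^*\notin\{\mu,\nu\}$, then
\begin{equation}\label{eq.compat}
\varphi\circ(u_\mu\otimes u_\nu)=u_\lambda\circ\varphi,\qquad (u_\mu\otimes u_\nu)\circ\iota=\iota\circ u_\lambda
\end{equation}
for all $G$-maps $\varphi\colon V_\mu\otimes V_\nu\to V_\lambda$ and $\iota\colon V_\lambda\to V_\mu\otimes V_\nu$.
\end{lemma}
\begin{proof}
We show by induction on the band that $f'_\lambda=u_\lambda f_\lambda$ and $h'_\lambda=\tilde u_\lambda h_\lambda$, for matrices with entries in $k'$. By \eqref{eq.system} we have $M_{A_i}(h')f'_\lambda=M_{A_i}(h)f_\lambda$ for $i=1,2$, and $M_{A_i}(h')$ is injective. By induction $h'_\mu$ is defined over $k'(h_\mu)$ for $\mu\in A_i$. So $f'_\lambda=u^{(i)}f_\lambda$, where $u^{(i)}$ has entries in $k'(h_\mu:\mu\in A_i)$. Since $f_\lambda$ is generic over the field generated by $k'$ and the blocks of lower band, $u^{(1)}=u^{(2)}$. Since $A_1$ and $A_2$ are disjoint, the two fields intersect in $k'$. The argument for $h'_\lambda$ is the same.

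As $y$ is $k'$-generic, the equalities between invariants are now polynomial identities in the blocks of $y$. From \eqref{eq.a} we get $\tilde u_\lambda^Tu_\lambda=1$. (If $h_\lambda$ and $f_\lambda$ are the same block, the pairing is symmetric and we polarize.) Under the conditions on $\lambda,\mu,\nu$, each of \eqref{eq.b} and \eqref{eq.c} involves three distinct blocks. They give the two identities in \eqref{eq.compat}, with $\iota=\psi^T$.
\end{proof}

\begin{proposition}\label{prop.orbit}
The points $x$ and $x'$ lie in the same $\GC$-orbit.
\end{proposition}
\begin{proof}
Replacing $(x',y')$ by its translate under $g^{-1}\in\GC$ replaces $u_\lambda$ by $g^{-1}u_\lambda$, and preserves \eqref{eq.compat} and the invariants. We make two such replacements.

\emph{Step 1: we may assume that $u_\nu$ is scalar for all $\nu$ of large band.} This is clear for a torus. Otherwise let $\mathfrak s$ be the semisimple part of the Lie algebra of $\GC$. Let $(X_a)$ be an orthonormal basis for its Killing form, and put $\Omega=\sum X_a\otimes X_a$. Fix a regular $\mu\in\Lambda^+$ with $\|\mu\|>c$.

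The highest weights occurring in $V_\mu\otimes V_\nu$ differ from $\nu$ by weights of $V_\mu$. So there is $c'>\|\mu\|$ such that they all have band greater than $\|\mu\|$ when $\|\nu\|\ge c'$. For such $\nu$, \eqref{eq.compat} applies to every constituent $V_\lambda$ except possibly $\lambda=\nu^*$. The second identity shows that $u_\mu\otimes u_\nu$ preserves the isotypic components with $\lambda\ne\nu^*$. The first shows that it preserves the remaining one, which is the common kernel of the maps $\varphi$ with $\lambda\neq\nu^*$. Since $\Omega$ is scalar on each isotypic component, it commutes with $u_\mu\otimes u_\nu$. That is,
\begin{equation}\label{eq.casimir}
\sum_a u_\mu X_au_\mu^{-1}\otimes u_\nu X_au_\nu^{-1}=\sum_a X_a\otimes X_a\quad\text{in }\End(V_\mu)\otimes\End(V_\nu).
\end{equation}

Take $\nu$ regular. Then $\mathfrak s$ acts faithfully on $V_\mu$ and $V_\nu$, so the second factors on each side of \eqref{eq.casimir} are linearly independent. Hence the first factors on the two sides have the same span, and conjugation by $u_\mu$ induces an automorphism $\theta$ of $\mathfrak s$. It preserves the Killing form, so $\Omega=\sum\theta X_a\otimes\theta X_a$. Comparing coefficients in \eqref{eq.casimir} now gives
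\[u_\nu Xu_\nu^{-1}=\theta X\quad\text{on }V_\nu,\qquad\text{for all }X\in\mathfrak s\text{ and all }\|\nu\|\ge c'.\]
In particular $\theta$ fixes the isomorphism class of the $\mathfrak s$-module $V_\nu$. Taking $\nu$ with pairwise distinct $\nu_i$ shows that $\theta$ induces the trivial diagram automorphism. So $\theta=\operatorname{Ad}g$ for some $g\in\GC$. After translating by $g^{-1}$, Schur's lemma shows that $u_\nu$ is a scalar $\chi(\nu)$ for $\|\nu\|\ge c'$.

\emph{Step 2: the scalars come from the center.} Let $\tau$ be the sum of the positive coroots, viewed as a linear form on $\Lambda$. If $G$ is a torus, let $\tau$ be any non-zero linear form. In both cases $\tau(\lambda^*)=\pm\tau(\lambda)$. Let $S=\{\nu\in\Lambda^+:\tau(\nu)>M\}$, where $M>2$ is so large that $\chi$ is defined on $S$. Then $S$ is a semigroup which generates $\Lambda$. By \eqref{eq.compat}, $\chi(\lambda)=\chi(\mu)\chi(\nu)$ whenever $\mu\ne\nu$ lie in $S$, $V_\lambda\subset V_\mu\otimes V_\nu$, and $\tau(\lambda)>\max(\tau(\mu),\tau(\nu))$.

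Thus $\chi(\mu+\nu)=\chi(\mu)\chi(\nu)$ for $\mu\neq\nu$. Choosing $\kappa\in S$ with $\tau(\kappa)>2\tau(\mu)$, we also get
\[\chi(2\mu)\chi(\kappa)=\chi(2\mu+\kappa)=\chi(\mu)\chi(\mu+\kappa)=\chi(\mu)^2\chi(\kappa).\]
So $\chi|_S$ extends to a homomorphism $\Lambda\to\C^*$. For regular $\mu,\nu$ we have $V_{\mu+\nu-\alpha_i}\subset V_\mu\otimes V_\nu$, and $\tau(\alpha_i)=2$. Hence this homomorphism is trivial on the roots, so it is evaluation at a central element of $\GC$. After translating by the inverse of that element, $f'_\nu=f_\nu$ and $h'_\nu=h_\nu$ for all $\nu\in S$.

\emph{Step 3: marching down.} Let $\lambda\in\Lambda^+$ and $\sigma\in S$. For large $n$, both $n\sigma$ and $\lambda+n\sigma$ lie in $S$. By \eqref{eq.b}, the linear forms of Lemma \ref{lem.down} vanish on $f'_\lambda-f_\lambda$. So $f'_\lambda=f_\lambda$, and likewise $h'_\lambda=h_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
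By Proposition \ref{prop.orbit} and Lemma \ref{lem.generic}, the third moment determines the generic orbit in $U_c$. Fix a non-zero $\sigma\in\Lambda^+$. Choose $b_0\ge c$ so large that, for every $\lambda$ with $\|\lambda\|\le b_1$, the forms in Lemma \ref{lem.down} involving blocks of band at most $b_0$ already span $V_\lambda^*$.

Let $b\ge b_0$ and write $V=U_b\oplus V'$. Let $f\in V$ be generic, and suppose that $m_3(f')=m_3(f)$. After translating $f'$, we may assume that $f$ and $f'$ have the same component in $U_c$. The systems \eqref{eq.system} then show, one band at a time, that they have the same component in $U_b$.

Let $v\in V_\lambda$ be the component of $f$ in an irreducible summand of $V'$, or of $V'\otimes\C$ in the real case. The numbers $\langle\psi(h_\mu\otimes h_\nu),v\rangle$ and $\langle h_{\lambda+n\sigma},\pi(v\otimes f_{n\sigma})\rangle$ are determined by $m_3(f)$. The former determine $v$ if $\|\lambda\|>b_1$, and the latter determine $v$ otherwise. Hence $f'=f$.
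\end{proof}

\begin{corollary}
For $b\geq b_0$, the third moment determines the orbit of a generic real or complex $b$-band-limited function on $G$. If $G$ has trivial center and $T$ is a maximal torus, the same is true for functions on the flag manifold $G/T$.
\end{corollary}
\begin{proof}
The multiplicity of $V_\lambda$ is $\dim V_\lambda$ in the first case. In the second it is the dimension of the zero weight space, which is positive because $\lambda$ lies in the root lattice.
\end{proof}

\subsection{The classical groups at every band}
For functions on a classical group no threshold is needed. The next theorem removes the unitary ambiguity and the reality hypothesis from \cite[Theorem 1.1]{ES}. The proof follows the exterior power argument given there, but continues it up to the top exterior power. We use the band of \cite{ES}.

\begin{theorem}\label{thm.classical}
Let $G$ be $\SU(n)$, $\Sp(n)$, or $\SO(n)$ with $n\ge3$. Let $f\in L^2(G)$ be complex-valued and band-limited with band $b\ge1$, and suppose that its Fourier coefficients of band at most $\lceil b/2\rceil$ are invertible. Then the third moment determines the orbit of $f$.
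\end{theorem}
\begin{proof}
Let $A_\lambda$ be the square matrix whose columns are the components of $f$ in the copies of $V_\lambda$. It is invertible for $\|\lambda\|\le\lceil b/2\rceil$. The third moment consists of the matrices $A_\lambda^\dagger\,\varphi\,(A_\mu\otimes A_\nu)$, where $\varphi\colon V_\mu\otimes V_\nu\to V_\lambda$ is a $G$-map and $\dagger$ is the adjoint. Suppose that $f'$ has the same third moment. It then has the same first and second moments, so $A'_\lambda=u_\lambda A_\lambda$ with $u_\lambda$ unitary and $u_0=1$.

If all constituents of a representation $P$ have band at most one, let $u_P$ act by $u_\lambda$ on each copy of $V_\lambda$. By invertibility, every $G$-map $P\otimes Q\to R$ between such representations intertwines $u_P\otimes u_Q$ with $u_R$. Let $E$ be the defining representation. All constituents of every $\wedge^jE$ have band at most one. The maps $E\otimes\wedge^jE\to\wedge^{j+1}E$ show by induction that $u_{\wedge^jE}=\wedge^ju_E$. The top exterior power is trivial, so $\det u_E=1$. For $\Sp(n)$ and $\SO(n)$, the pairing $E\otimes E\to\C$ shows that $u_E$ also preserves the bilinear form. As $u_E$ is unitary, in each case it is an element $g\in G$.

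Every irreducible of band one occurs in some $\wedge^jE$. So after translating $f'$ by $g^{-1}$, we have $A'_\lambda=A_\lambda$ in bands zero and one. A dominant weight $\lambda$ of band $\ell$, with $2\le\ell\le b$, is a sum $\mu+\nu$ of dominant weights of bands $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. If $\pi$ is the Cartan product, then $\pi(A_\mu\otimes A_\nu)$ is surjective. So $A'_\lambda=A_\lambda$ by induction. Above band $b$ both matrices vanish.
\end{proof}

\section{Examples and applications}\label{sec.app}
\subsection{Results for $\SO(3)$}
Let $H_\ell$ be the space of complex spherical harmonics of degree $\ell$ on $S^2$. It has band $\ell$, an invariant symmetric form $\langle\,,\rangle$, and a basis of weight vectors $Y_\ell^m$, $|m|\le\ell$.

\begin{theorem}\label{thm.so3}
Let $L\ge11$, and let $V$ be a real representation of $\SO(3)$ of full band $L$. Then the third moment determines the generic orbit in $V$. In particular, it determines a generic real $L$-band-limited function on $S^2$ up to rotation.
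\end{theorem}

\begin{remark}
As observed in \cite{BBK}, one shell is not enough for $2\le L\le 9$. For these $L$, the invariants of degree at most three are generated by $5,8,15,22,35,48,69,90$ polynomials. The orbit spaces have dimensions $6,13,22,33,46,61,78,97$.
\end{remark}

The following result takes the place of the Noetherian argument.

\begin{theorem}[{\cite[Theorem 4.1]{Fan}}]\label{thm.fan}
For $L\ge10$, the algebra generated by the $\SO(3)$-invariants of degree at most three on $\bigoplus_{\ell\le L}H_\ell$ has transcendence degree $(L+1)^2-3$.
\end{theorem}

Fix $L\ge11$. For $a,b<L$, let $[\,,]\colon H_a\times H_b\to H_L$ be the Clebsch--Gordan map, which is zero if $a+b<L$. In terms of binary forms it is the transvectant of order $j=a+b-L$. The $j$-th transvectant of $x^{2a}$ and a form $g$ is a non-zero constant times $x^{2a-j}\partial_y^jg$. Hence
\begin{equation}\label{eq.cg}
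[Y_a^{\pm a},Y_b^m]\text{ is a non-zero multiple of }Y_L^{m\pm a}\quad\text{if }a+b\ge L\text{ and }|m\pm a|\le L.
\end{equation}

\begin{lemma}\label{lem.span3}
For generic $f_a\in H_a$, the vectors $[f_a,f_b]$ with $a<b<L$ span $H_L$.
\end{lemma}
\begin{proof}
Set $f_a=Y_a^a$ for $a\le L-5$. Let $(f_{L-4},f_{L-3},f_{L-2},f_{L-1})$ vary in the linear space $Z$ on which $f_{L-1}$ involves only weights $m\ge3-L$. Let $P\subset H_L$ be spanned by the weights $m\ge4-L$. On $Z$, all products $[f_a,f_b]$ with $a\le L-5$ and $a<b$ lie in $P$.

First take the four vectors to be weight vectors of weights $(L-7,\,L-10,\,-3,\,3-L)$. For $b=L-1,\dots,L-4$, the products $[f_a,f_b]$ with $L-b\le a\le L-5$ have weights filling the intervals
\[[4-L,-2],\qquad[-1,L-8],\qquad[L-7,2L-15],\qquad[L-3,2L-12].\]
Since $L\ge11$, these cover $[4-L,L-1]$. Also $[f_5,f_{L-5}]$ has weight $L$. By \eqref{eq.cg}, the products with $a\le L-5$ span $P$.

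Next take weights $(4-L,\,3-L,\,-3,\,-1)$. By \eqref{eq.cg}, the four products of $f_{L-4}$ or $f_{L-3}$ with $f_{L-2}$ or $f_{L-1}$ are non-zero, of weights $-L,\dots,3-L$. So they span $H_L/P$. Both spanning conditions are open and non-empty on $Z$, so some point of $Z$ satisfies both.
\end{proof}

We have $\End(H_L)=\bigoplus_{j=0}^{2L}H_j$. Let $T\colon H_j\to\End(H_L)$ be the inclusions, and let $J_x,J_z,J_\pm$ be the angular momentum operators. The space $T(H_j)$ has highest weight vector $J_+^j$. It consists of symmetric operators for even $j$ and of skew operators for odd $j$.

\begin{lemma}\label{lem.ops}
(a) For generic $f_2\in H_2$, the eigenvalues of $T(f_2)$ are distinct.

(b) If $u\in\Or(H_L)$ and $uT(H_4)u^{-1}=T(H_4)$, then $u\in\pm\SO(3,\C)$.

(c) Let $a$ be odd with $3\le a<L$. For generic vectors $f_b$, with $b<L$ even, no non-zero $v\in H_a$ has $[v,f_b]=0$ for all these $b$.
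\end{lemma}
\begin{proof}
(a) The operator $J_xJ_z+J_zJ_x$ lies in $T(H_2)$. In the weight basis it is real, symmetric and tridiagonal. Its off-diagonal entries $\frac12(2m+1)\sqrt{(L-m)(L+m+1)}$, for $-L\le m<L$, are non-zero. So its eigenvalues are distinct.

(b) Let $\mathfrak n$ be the Lie algebra of the stabilizer of $T(H_4)$ in $\Or(H_L)$. It is a submodule of $\bigoplus_{j\text{ odd}}T(H_j)$ containing $T(H_1)=\mathfrak{so}_3$. If it is larger, it contains $J_+^j$ for some odd $j$ with $3\le j\le2L-1$. Now $T(H_4)$ contains $J_-^4$ and $J_+^3(2J_z+3)$, the latter being a multiple of the commutator of $J_-$ and $J_+^4$. If $j\le2L-3$, the commutator of $J_+^3(2J_z+3)$ and $J_+^j$ is $2jJ_+^{j+3}\ne0$. If $j=2L-1$, the commutator of $J_-^4$ and $J_+^j$ is non-zero on $Y_L^{-L}$. Either way $T(H_4)$ would contain a non-zero vector of weight greater than $4$, which is impossible. So $u$ normalizes $\mathfrak n=\mathfrak{so}_3$. All automorphisms of $\mathfrak{so}_3$ are inner, and Schur's lemma gives the result.

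(c) The set of points of $\mathbb P(H_a)$ where the rank of $f_b\mapsto[v,f_b]$ is smallest is closed and invariant, so it contains the highest weight line. By \eqref{eq.cg}, the rank is therefore at least $b+L-a+1$ for every $v\ne0$, provided that $a+b\ge L$. Let $B\geq L-2$ be the largest even integer below $L$. If $a\le5$, the value $b=B$ imposes at least $2L-1-a>2a$ conditions. If $a\ge7$, the values $b=B,B-2,B-4$ together impose at least $3L-6>2a$ conditions. Since $\dim\mathbb P(H_a)=2a$, a dimension count finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.so3}]
We first treat multiplicity one, using Lemma \ref{lem.generic}. Let $f=(x,f_L)$ and $f'=(x',f'_L)$ be $k$-generic points of $\bigoplus_{\ell\le L}H_\ell$ with the same invariants of degree at most three. Let $K$ be the algebraic closure of $k(x)$.

By Theorem \ref{thm.fan} for $L-1$, the fiber of these invariants through $x$ has dimension three. The orbit of $x'$ also has dimension three. It is therefore open in a component of the fiber, and contains a point defined over $K$. After translating $f'$, we may assume that $x'$ is defined over $K$. The traceless symmetric matrices $f_2$ and $f_2'$ have the same distinct eigenvalues. After a further translation defined over $K$, we have $f'_2=f_2$.

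We have $\langle[f'_a,f'_b],f'_L\rangle=\langle[f_a,f_b],f_L\rangle$ for $a,b<L$. Lemma \ref{lem.span3} applies to $x'$, so $f'_L=uf_L$ for a matrix $u$ over $K$. Since $f_L$ is $K$-generic, the equalities between invariants are identities in $f_L$. Those for $\langle f_L,f_L\rangle$, $\langle T(f_a)f_L,f_L\rangle$ and $\langle[f_a,f_b],f_L\rangle$ give
\begin{equation}\label{eq.u3}
u\in\Or(H_L),\qquad uT(f_a)u^{-1}=T(f'_a)\quad(a\text{ even}),\qquad u[f_a,f_b]=[f'_a,f'_b],
\end{equation}
for $a,b<L$.

In particular $u$ commutes with $T(f_2)$. By Lemma \ref{lem.ops}(a), the eigenvectors of this symmetric operator form an orthogonal basis, and $u$ acts on each of them by $\pm1$. So $u$ is algebraic over $k(f_2)$, and $f_4$ is generic over a field of definition of $u$. Since $uT(f_4)u^{-1}\in T(H_4)$, it follows that $uT(H_4)u^{-1}=T(H_4)$. By Lemma \ref{lem.ops}(b) we may translate $f'$ so that $u=\pm1$.

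Now \eqref{eq.u3} gives $f'_a=f_a$ for even $a<L$. Since $[f_2,f_B]\ne0$, with $B$ as above, it also gives $u=1$. Lemma \ref{lem.ops}(c) then shows that $f'_a=f_a$ for odd $a$ with $3\le a<L$. Finally $[f'_1-f_1,f_{L-1}]=0$. This is a product of binary forms, so $f'_1=f_1$. Thus $f'=f$.

For arbitrary multiplicities, it remains to recover an additional component $v\in H_a$ once the multiplicity-one part $f$ is known. The third moment gives $t(v,f,f)$ for all invariant trilinear forms $t$. Suppose that these all vanish, and regard $v$ as a tangent vector at $f$ in the summand $H_a$. As $f_0\ne0$, it is killed by the differential of every invariant of degree at most three. By Theorem \ref{thm.fan}, $v=Xf$ for some $X\in\mathfrak{so}_3$. Then $X$ kills $f_2$ or $f_4$, each of which has finite stabilizer. So $X=0$ and $v=0$. Hence the linear equations determine every additional component.
\end{proof}

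\subsection{Spherical shells in higher dimensions}
Now let $n\ge4$, and let $H_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^{n-1}$. Its dimension has order $\ell^{n-2}$. These are only a few of the irreducibles of $\SO(n)$, so Theorem \ref{thm.main} does not apply, and the answer is different.

\begin{theorem}\label{thm.son}
For $n\ge4$ there are constants $c_n,C_n>0$ with the following property. Let $L\ge1$, and let $V$ be the real form of the $\SO(n)$-representation $(\bigoplus_{\ell\le L}H_\ell)^R$.

(i) If $R\ge C_nL^{(n-4)/2}$, the third moment determines the $\Or(n)$-orbit of a generic $f\in V$.

(ii) If $1\le R<c_nL^{(n-4)/2}$, a generic $f\in V$ shares its third moment with infinitely many $\Or(n)$-orbits.
\end{theorem}

We need an estimate which is a special case of the theory of geometric rank \cite{KMZ}.

\begin{lemma}\label{lem.bilinear}
Let $B_1,\dots,B_m$ be bilinear forms on $E\times F$, every non-trivial linear combination of which has rank at least $m$. Then their common zero locus has codimension at least $m$.
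\end{lemma}
\begin{proof}
The set of $(x,s)\in E\times\C^m$ with $\sum s_iB_i(x,\cdot)=0$ has dimension at most $\dim E$. So the set of $x$ where the linear forms $B_i(x,\cdot)$ have rank $m-j$ has codimension at least $j$. The part of the zero locus above this set has codimension at least $j+(m-j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.son}]
The space $H_\ell$ is spanned by the powers $(\zeta\cdot x)^\ell$ with $\zeta$ isotropic. Evaluating an invariant trilinear form on $H_a\times H_b\times H_\ell$ at such powers gives an invariant polynomial in three isotropic vectors. Since $n\ge4$, the first fundamental theorem for $\SO(n)$ shows that it is a multiple of
\begin{equation}\label{eq.tri}
(\zeta_1\cdot\zeta_2)^j(\zeta_1\cdot\zeta_3)^{a-j}(\zeta_2\cdot\zeta_3)^{b-j},\qquad j=(a+b-\ell)/2.
\end{equation}
So, up to scale, there is one such form $t$ when the three exponents are non-negative integers, and none otherwise. In particular $m_3$ is $\Or(n)$-invariant, so $\Or(n)$ cannot be replaced by $\SO(n)$ in (i).

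(ii) The third moment is given by at most $R^3(L+1)^3$ real polynomials, while $\dim V\ge RL^{n-1}/(n-1)!$. If $c_n$ is small enough, then
\[R^3(L+1)^3+\dim\Or(n)\le(8+n^2)R^3L^3<\dim V.\]
So the generic fiber has larger dimension than any orbit.

(i) Write $f_\ell[r]$ for the component of degree $\ell$ on shell $r$. The third moment determines the $f_0[r]$ and the Gram matrix of the $f_1[r]$. So it determines the $f_1[r]$ up to a common element of $\Or(n)$. To march upwards, it suffices to prove the following for $2\le\ell\le L$ and generic $f$: no non-zero $v\in H_\ell$ satisfies $t(f_a[r],f_b[r'],v)=0$ for all $a,b<\ell$ and all $r,r'$. For $\ell<100$ we take $C_n\ge2\dim H_{99}$ and use the disjoint pairs $f_1[2i-1]$, $f_{\ell-1}[2i]$, whose Cartan products generically span $H_\ell$.

Let $\ell\ge100$. We use the even $a\in[0.6\ell,0.7\ell]$, and the $b\in[0.8\ell,0.9\ell]$ with $b\equiv\ell$ modulo $2$. Then $0.2\ell\le j\le0.3\ell$. There are at least $R\ell/25$ components $f_a[r]$ of the first kind, and at least as many $f_b[r']$ of the second kind.

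As in Lemma \ref{lem.ops}(c), the rank of $t(\cdot,\cdot,v)$ for $v\ne0$ is smallest at the highest weight vector $v=(\zeta\cdot x)^\ell$. By \eqref{eq.tri}, the form there is a non-zero multiple of
\[(p,q)\mapsto\langle\partial_\zeta^{a-j}p,\partial_\zeta^{b-j}q\rangle_{H_j}.\]
Each map $\partial_\zeta\colon H_{i+1}\to H_i$ is surjective, because its transpose is multiplication by $\zeta\cdot x$ in the domain $\C[x]/(x\cdot x)$. So the rank is at least $\dim H_j\ge D$, where $D=\dim H_{\lceil\ell/5\rceil}$.

Put $s=\lfloor\sqrt D\rfloor$. There is an integer $N$, depending only on $n$, such that $Ns^2\ge\dim H_\ell$. Also $s=O(\ell^{(n-2)/2})$. So if $C_n$ is large enough, we can form $N$ disjoint groups, each containing $s$ components of each kind. For fixed $v\ne0$, each group gives $s^2$ bilinear equations. A non-trivial combination of them has a block which is a non-zero multiple of some $t(\cdot,\cdot,v)$, so it has rank at least $D\geq s^2$. By Lemma \ref{lem.bilinear}, the $N$ groups together cut out a set of codimension at least $Ns^2>\dim\mathbb P(H_\ell)$. Hence for generic $f$ no $v\neq0$ satisfies all the equations.
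\end{proof}

\subsection{Further directions}
For a single shell on $S^2$, only $L=10$ remains undecided. There are $121$ generating invariants of degree at most three on an orbit space of dimension $118$, so uniqueness is plausible. Our proof needs finiteness at band $L-1$, which fails in this case. It would also be useful to have an explicit value for $b_0$ in Theorem \ref{thm.main}, and an efficient algorithm, since our arguments do not construct the low bands.

Finally, we have not considered tomographic projection. Recovery from the projected third moment is proved in \cite{BBEKKS} when the number of shells drops by at least three from degree $\ell$ to degree $\ell+2$. It is natural to ask whether the method of Section \ref{sec.main} can reduce this to a bounded number of shells.

\end{document}
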